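\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage[top=1.3in,bottom=1.5in,left=1.2in,right=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Span}{Span}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
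\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Deligne--Mostow lattices and the image of the Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birman asked in 1974 which matrices lie in the image of the Burau representation. Salter showed that on five or more strands the image is dense in an explicit unitary group for the $(t-1)$-adic topology, and conjectured that the two groups are equal. We disprove this conjecture: on five strands the Burau image has infinite index, and so does its profinite closure. The obstruction is that the Deligne--Mostow lattices obtained by setting $t$ equal to a fourth and to an eighth root of unity share an infinite quotient. The same phenomenon shows that the family of curves $y^8 = f(x)$, with $f$ a quintic, has thin monodromy, although the monodromy on each cyclotomic summand of its homology is arithmetic.
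\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda = \Z[t,t^{-1}]$, and let
\[
\beta: B_n \to \GL_n(\Lambda)
\]
be the unreduced Burau representation of the braid group. Problem 14 of Birman's book \cite{birman} asks how to tell whether a given matrix lies in its image.

Three necessary conditions are classical. A Burau matrix fixes a certain vector, it becomes a permutation matrix at $t = 1$, and by work of Squier \cite{squier} it preserves a Hermitian form. Let $\Gamma_n$ be the group of all matrices satisfying these conditions (see Definition \ref{definition:gamma}). Salter \cite{salter} proved that for $n \ge 5$, every element of $\Gamma_n$ agrees with a Burau matrix modulo any prescribed power of $s = t-1$. In the 2019 version of that paper he conjectured that $\beta(B_n) = \Gamma_n$ for all $n \ge 5$; the published version asks whether equality holds modulo the center. Our main result shows that both statements fail for $n = 5$.

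\begin{maintheorem}\label{theorem:index}
For $n = 5$, and also for $n = 4$, the group $\beta(B_n)$ has infinite index in $\Gamma_n$. More precisely, no nonzero power of the matrix $\gamma \in \Gamma_n$ of Definition \ref{definition:counterexample} lies in $\beta(B_n)$.
\end{maintheorem}

The matrix $\gamma$ is given by a short formula, and the proof requires no computer calculation. Write $\beta': B_n \to \Gamma_n'$ for the reduced Burau representation and its target group.

\begin{maincorollary}\label{corollary:reduced}
For $n = 4,5$, the group $\beta'(B_n)$ has infinite index in $\Gamma'_n$. The images of $B_n$ in the quotients of $\Gamma_n$ and $\Gamma_n'$ by their centers also have infinite index.
\end{maincorollary}

Salter's theorem says that $\beta(B_5)$ surjects onto every quotient of $\Gamma_5$ arising from the $s$-adic filtration. Finite quotients in general behave very differently.

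\begin{maintheorem}\label{theorem:profinite}
The group $\beta(B_5)$ is contained in subgroups of $\Gamma_5$ of arbitrarily large finite index. Thus its closure in the profinite topology has infinite index.
\end{maintheorem}

These subgroups come from a new necessary condition for a matrix to be a Burau matrix (Proposition \ref{proposition:criterion}). It relates the values of the matrix at two different roots of unity, and it is not a congruence between these values (Remark \ref{remark:congruence}).

\para{The work of Lee} Lee answered Salter's question negatively for $n = 3$, using an action on a tree \cite{lee3}. He did the same for $n = 4$ under the hypothesis that $\beta$ is faithful on $B_4$ \cite{lee4}; a proof of that hypothesis has since been given by Bharathram--Birman--Brendle \cite{BBB}. Both cases lie outside the range of the conjecture. For $n \ge 5$ the representation is unfaithful \cite{bigelow}, and Lee's method depends on ``separation hypotheses'' that he leaves unproved \cite[Section 2]{lee4}. Our argument makes no use of faithfulness, even for $n = 4$.

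\para{The work of McMullen and Venkataramana} The group $B_n$ acts on the first homology of the smooth projective curve $y^d = f(x)$, as $f$ ranges over the monic squarefree polynomials of degree $n$. This action is assembled from the specializations of $\beta'$ at $d^{th}$ roots of unity. McMullen \cite{mcmullen}, following Griffiths--Schmid \cite{GS}, asked when its image is {\em arithmetic}, that is, of finite index in the integer points of its Zariski closure. Otherwise the image is called {\em thin}. Venkataramana \cite{venky} proved arithmeticity for $n > 2d$. The thin examples in this family that we know of have $n \le 4$. Our obstruction gives examples with five branch points in $\C$.

\begin{maintheorem}\label{theorem:thin}
Let $n = 5$ and let $d$ be divisible by $8$. Then the monodromy group of the family $y^d = f(x)$ is thin. For $d = 8$, its projection to each of the three cyclotomic summands of the rational homology is nevertheless arithmetic.
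\end{maintheorem}

The idea of obtaining thin monodromy from a fiber product over an infinite quotient goes back to Nori \cite{nori86}.

\para{More strands} We do not decide whether $\beta(B_n) = \Gamma_n$ for any $n \ge 6$. Remark \ref{remark:six} explains why the argument stops at five strands.

\para{Summary of the argument} Let $i = \sqrt{-1}$ and $\zeta = e^{2 \pi i/8}$. The specializations of $\beta'(B_5)$ at $t = i$ and at $t = \zeta$ are isomorphic to lattices in $\Un(3,1)$, by Deligne--Mostow \cite{DM} and Thurston \cite{thurston}. Dlugie \cite{dlugie} used the resulting orbifolds to write down the kernels of these specializations. This is the one deep input to Theorem \ref{theorem:index}.

We observe that a single representation $\rho$ of $B_5$ with infinite image kills both kernels. It is the five-dimensional Jones representation \cite{jones} at $t = i$. The use of this representation to show that quotients by powers of twists are infinite is due to Humphries \cite{humphries}; see also \cite{stylianakis, masbaum}. It follows that $\rho(b)$ can be read off from the Burau matrix of a braid $b$ in two ways, at $t = i$ and at $t = \zeta$, and the two readings must agree.

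To make them disagree, we use the involution $R$ that negates the nontrivial eigenline of $\beta(\sigma_1)$. It is unitary but has a pole at $t = -1$. At $t = i$ it equals $\beta(\sigma_1^2)$, while at $t = \zeta$ it equals $\beta(\sigma_1^4)$, and $\rho$ distinguishes $\sigma_1^2$ from $\sigma_1^4$. Conjugating a suitable Dehn twist power by $R$ removes the pole and retains the discrepancy. This is a form of bending in the sense of \cite{JM}; a similar involution occurs in Lee's analysis of unitary groups of rank two \cite[Section 3]{lee4}.

\para{Outline} Section \ref{section:burau} fixes notation. Section \ref{section:lattices} states what we need about the two lattices. Section \ref{section:quotient} constructs their common quotient (Lemma \ref{lemma:main}), and Section \ref{section:bending} constructs the matrix $\gamma$. Theorem \ref{theorem:index}, Corollary \ref{corollary:reduced} and Theorem \ref{theorem:profinite} are proved in Section \ref{section:proof}, and Theorem \ref{theorem:thin} in Section \ref{section:thin}.

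\section{The Burau representation}\label{section:burau}
This section sets up $\beta$ and $\Gamma_n$ with the conventions of \cite{salter}. Throughout, $n \ge 4$. We write $\sigma_1, \dots, \sigma_{n-1}$ for the standard generators of $B_n$, and $[a,b] = aba^{-1}b^{-1}$. Three further braids will be important:
\begin{equation}\label{equation:braids}
\tau_m = (\sigma_1 \cdots \sigma_{m-1})^m, \qquad \kappa = (\sigma_2 \sigma_3)^6, \qquad c = [\sigma_1^2, \kappa].
\end{equation}
The full twist $\tau_m$ is central in $B_m$, and $\kappa$ is the square of the full twist on strands $2,3,4$.

\subsection{Construction}
The representation $\beta$ is given by
\[
\beta(\sigma_j) = I_{j-1} \oplus \begin{pmatrix} 1-t & 1 \\ t & 0 \end{pmatrix} \oplus I_{n-j-1} = I + r_j \ell_j,
\]
where $r_j = e_{j+1} - e_j$ is a column vector and $\ell_j = t e_j^T - e_{j+1}^T$ is a row vector. These satisfy
\begin{equation}\label{equation:gram}
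\ell_j r_j = -(1+t), \qquad \ell_j r_{j+1} = 1, \qquad \ell_{j+1} r_j = t, \qquad \ell_j r_k = 0 \ \text{ if } |j-k| \ge 2.
\end{equation}
Every $\ell_j$ annihilates $v = (t, t^2, \dots, t^n)^T$, so $\beta(B_n)$ fixes $v$. The {\em reduced} representation $\beta'$ is the action on the module
\[
E = \Span_\Lambda(r_1, \dots, r_{n-1})
\]
of vectors with coordinate sum zero. It is absolutely irreducible over $\Q(t)$, and $\beta'(\tau_n) = t^n I$.

For a matrix $A$ and $z \in \C^\times$, we write $A(z)$ for the value of $A$ at $t = z$. The corresponding specializations of $\beta$ and $\beta'$ are denoted $\beta_z$ and $\beta'_z$.

\subsection{The target group}
Let $A^*$ be the transpose of $A$ with $t$ replaced by $t^{-1}$. Let $J$ be the $n \times n$ matrix with entries $1$ on the diagonal, $-t$ below it, and $-t^{-1}$ above it. Then $J^* = J$, and $\beta(b)^* J \beta(b) = J$ for every braid $b$ \cite[Lemma 2.4]{salter}.

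\begin{definition}[The groups $\Gamma_n, \Gamma_n'$]\label{definition:gamma}
Set
\[
\Gamma_n = \{A \in \GL_n(\Lambda) \mid Av = v,\ A^*JA = J,\ A(1) \text{ is a permutation matrix}\}.
\]
Every entry of $Jv$ equals $-(t^2 + \dots + t^{n-1})$, so $E$ is the $J$-orthogonal complement of $v$. Hence each $A \in \Gamma_n$ preserves $E$. We write $A'$ for the restriction of $A$ to $E$, and $\Gamma_n'$ for the group of all such restrictions.
\end{definition}

Since $v$ and $E$ together span $\Q(t)^n$, the map $A \mapsto A'$ is an isomorphism $\Gamma_n \to \Gamma_n'$.

\section{Two lattices}\label{section:lattices}
Here we record the facts about $B_5$ at $t = i$ and $t = \zeta$ that we take from the literature. For $n = 5$ and $z \in \C^\times$, put
\[
G_z = \beta'_z(B_5), \qquad K_z = \ker(\beta'_z).
\]
The kernel $K_z$ is unchanged when $z$ is replaced by a Galois conjugate. Double brackets denote normal closure in $B_5$.

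\begin{theorem}[Deligne--Mostow, Thurston, Dlugie]\label{theorem:kernels}\
\begin{enumerate}
\item The groups $G_i$ and $G_{\zeta^3}$ project to lattices in $\PU(3,1)$.
\item The kernels are
\[
K_i = \ncl{\sigma_1^4} \cdot \pair{\tau_5^4}, \qquad K_\zeta = \ncl{\sigma_1^8, \tau_4^2} \cdot \pair{\tau_5^8}.
\]
\end{enumerate}
\end{theorem}

The lattices in (1) are those of \cite{DM, thurston} with weights $(1,1,1,1,1,3)/4$ and $(3,3,3,3,3,1)/8$. Their identification with specializations of $\beta'$ is in \cite{mcmullen} and \cite{dlugie}. Part (2) consists of the cases $(n,d) = (5,4)$ and $(5,8)$ of the theorem ``Burau at roots of unity'' in \cite[Section 1]{dlugie}, where $d$ is the order of $-t$. Dlugie's matrices are those of $\beta'$ in the basis $r_1, \dots, r_4$.

Geometrically, the extra relations are the orbifold relations along the divisors where two cone points of a flat sphere collide. For $d = 8$ there are two such divisors, of orders $8$ and $2$. For $d = 4$ there is one, of order $4$, and the other collision is a cusp.

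Only part (2) is needed for Theorem \ref{theorem:index}. Part (1) enters the other theorems through the following known consequence. Let $h$ be the restriction of $J$ to $E$. For $z \in \{i, \zeta\}$, let $\mathcal U_z$ be the group of $\Z[z]$-linear isometries of $h(z)$ on $E \otimes \Z[z]$.

\begin{lemma}\label{lemma:arithmetic}
For $z \in \{i, \zeta\}$, the group $G_z$ has finite index in $\mathcal U_z$.
\end{lemma}
\begin{proof}
In the basis $r_j$, the matrix of $h$ is tridiagonal, with diagonal entries $2 + t + t^{-1}$ and superdiagonal entries $-(1+t^{-1})$. For $|z| = 1$ and $a = |1+z|$, its eigenvalues at $t = z$ are therefore $a(a - 2\cos(k\pi/5))$ for $1 \le k \le 4$. So $h$ has signature $(3,1)$ at $t = i$ and at $t = \zeta^3$, and is definite at $t = \zeta$.

It follows that $\mathcal U_i$ is discrete in $\Un(3,1)$ and that $\mathcal U_\zeta$ is discrete in $\Un(3,1) \times \Un(4)$. As $\Un(4)$ is compact, the embedding $\zeta \mapsto \zeta^3$ makes $\mathcal U_\zeta$ discrete in $\Un(3,1)$ as well. By Theorem \ref{theorem:kernels}(1), the subgroup $G_z$ is a lattice in $\Un(3,1)$, and a lattice has finite index in any discrete group containing it.
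\end{proof}

\section{A common quotient: the main lemma}\label{section:quotient}
The goal of this section is Lemma \ref{lemma:main}, which produces an infinite quotient of both $G_i$ and $G_\zeta$. We first describe the Jones representation with a generic parameter, and then specialize.

\subsection{The five-dimensional Jones representation}
Let $q$ be an indeterminate with $q^2 = t$, and put $\delta = q + q^{-1}$. Let $W$ be the free $\Z[q^{\pm1}]$-module on the five noncrossing matchings of six points:
\begin{gather*}
p_1 = (12)(36)(45), \qquad p_2 = (16)(23)(45), \qquad p_3 = (16)(25)(34),\\
u_1 = (12)(34)(56), \qquad u_2 = (14)(23)(56).
\end{gather*}
The Temperley--Lieb generators $U_1, \dots, U_4$ act on $W$ as follows.
\begin{equation}\label{equation:table}
\begin{array}{c|ccccc}
 & p_1 & p_2 & p_3 & u_1 & u_2\\ \hline
U_1 & \delta p_1 & p_1 & u_1 & \delta u_1 & u_1\\
U_2 & p_2 & \delta p_2 & p_2 & u_2 & \delta u_2\\
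U_3 & u_1 & p_3 & \delta p_3 & \delta u_1 & u_1\\
U_4 & \delta p_1 & \delta p_2 & p_2 & p_1 & p_2
\end{array}
\end{equation}
They satisfy $U_j^2 = \delta U_j$ and $U_j U_{j \pm 1} U_j = U_j$, and $U_j$ commutes with $U_k$ when $|j - k| \ge 2$. Therefore
\[
\sigma_j \mapsto 1 - q U_j
\]
defines an action of $B_5$ on $W$ \cite{jones}. In this action,
\begin{equation}\label{equation:quadratic}
(\sigma_j - 1)(\sigma_j + t) = 0.
\end{equation}

The submodule $W_0 = \Span(u_1, u_2)$ is invariant under $B_4 = \pair{\sigma_1, \sigma_2, \sigma_3}$. Comparing \eqref{equation:table} with \eqref{equation:gram} shows that
\begin{equation}\label{equation:quotient}
r_j \mapsto (-q)^{-j} p_j \qquad (j = 1,2,3)
\end{equation}
identifies the reduced Burau representation of $B_4$ with $W/W_0$.

\begin{lemma}\label{lemma:twists}
On $W$ we have $\tau_5 = t^8$ and $(\tau_4 - t^6)(\tau_4 - t^4) = 0$.
\end{lemma}
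\begin{proof}
At $q = 1$, the modules $W$, $W_0$ and $W/W_0$ become the irreducible representations of $S_5$, $S_4$ and $S_4$ with partitions $(3,2)$, $(2,2)$ and $(3,1)$. They are therefore absolutely irreducible over $\Q(q)$. On each one, the appropriate full twist acts by a scalar $\lambda \in \Z[q^{\pm 1}]$, which equals $1$ at $q = 1$.

We find $\lambda$ by taking determinants. The operator $U_1$ has rank $2$, $1$ and $1$ on the three modules, so the determinant of each $\sigma_j$ is $t^2$, $-t$ and $-t$, respectively. The words $\tau_5$ and $\tau_4$ have $20$ and $12$ letters. This gives $\lambda^5 = t^{40}$, $\lambda^2 = t^{12}$ and $\lambda^3 = t^{12}$ in the three cases. Hence $\tau_5$ acts on $W$ by $t^8$, while $\tau_4$ acts on $W_0$ by $t^6$ and on $W/W_0$ by $t^4$.
\end{proof}

\subsection{Specialization at $t = i$}
Let $\rho: B_5 \to \GL_5(\Z[\zeta])$ be the representation obtained from $W$ by setting $q = \zeta$, so that $t = i$.

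\begin{lemma}\label{lemma:main}
The kernel of $\rho$ contains both $K_i$ and $K_\zeta$. The matrix $\rho(c)$ has infinite order.
\end{lemma}
\begin{proof}
At $t = i$, equation \eqref{equation:quadratic} reads $(\sigma_j - 1)(\sigma_j + i) = 0$, which implies $\rho(\sigma_1^4) = I$. Lemma \ref{lemma:twists} gives $\rho(\tau_5) = I$ and $(\rho(\tau_4) + I)(\rho(\tau_4) - I) = 0$, that is, $\rho(\tau_4^2) = I$. So $\rho$ kills every generator listed in Theorem \ref{theorem:kernels}(2).

The braid $c$ lies in $B_4$. By \eqref{equation:quotient}, it is enough to show that $c$ has infinite order on $\Span_\C(r_1, r_2, r_3)$ in the Burau representation at $t = i$. Consider the vector
\begin{equation}\label{equation:w}
w = r_1 + (1+t) r_2 + (1 + t + t^2) r_3.
\end{equation}
By \eqref{equation:gram} we have $\ell_1 w = \ell_2 w = 0$ and $\ell_3 w = -(1+t)(1+t^2)$. So at $t = i$, the vector $w$ is fixed by $B_4$.

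On $\Span(r_2, r_3)$, the braid $\sigma_2\sigma_3$ acts by
\begin{equation}\label{equation:cube}
\begin{pmatrix} 0 & -t \\ t & -t \end{pmatrix}, \qquad \text{whose cube is } t^3 I.
\end{equation}
Thus at $t = i$, the braid $\kappa$ acts on this plane by $i^6 = -1$. Writing $x_1$ for the coefficient of $r_1$ in a vector $x$, we obtain
\[
\kappa x = -x + 2 x_1 w, \qquad \sigma_1^2 x = x + (1-i)(\ell_1 x) r_1.
\]
Both of these maps are involutions, and both fix $w$. Hence
\[
\sigma_1^2 \kappa \sigma_1^{-2} x = -x + 2 (\sigma_1^2 x)_1 w = \kappa x + 2(1-i)(\ell_1 x) w.
\]
Now replace $x$ by $\kappa^{-1} x = \kappa x$. Since $\ell_1 \kappa x = -\ell_1 x$, this gives
\[
c x = x - 2(1-i)(\ell_1 x) w.
\]
As $\ell_1 w = 0$ and $\ell_1 r_2 = 1$, we conclude that $c^m r_2 = r_2 - 2m(1-i) w$ for all $m \in \Z$.
\end{proof}

By Lemma \ref{lemma:main}, for $z \in \{i, \zeta\}$ there is a unique homomorphism
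\begin{equation}\label{equation:f}
f_z: G_z \to \rho(B_5) \qquad \text{with} \qquad f_z \circ \beta'_z = \rho.
\end{equation}
Both $f_i$ and $f_\zeta$ are onto, and their common target is infinite.

\section{Bending a braid}\label{section:bending}
We now construct an element of $\Gamma_n$ which is given by one braid at $t = i$ and by another at $t = \zeta$. The essential point is the cancellation of a pole in Lemma \ref{lemma:integral}.

Put $N = r_1 \ell_1 = \beta(\sigma_1) - I$, so that $N^2 = -(1+t)N$, and define
\[
R = I + \frac{2}{1+t} N \in \GL_n(\Q(t)).
\]

\begin{lemma}\label{lemma:R}
The matrix $R$ satisfies $R^2 = I$, $Rv = v$ and $R^*JR = J$. Moreover,
\[
R(i) = \beta_i(\sigma_1^2), \qquad R(\zeta) = \beta_\zeta(\sigma_1^4).
\]
\end{lemma}
\begin{proof}
The space $\Q(t)^n$ is the direct sum of the line through $r_1$ and the hyperplane $\ker \ell_1$, which contains $v$. The unitary matrix $\beta(\sigma_1)$ acts on these by $-t$ and $1$. For $x \in \ker \ell_1$ we therefore have $x^* J r_1 = -t\, x^* J r_1$, so the two summands are $J$-orthogonal. Since $R$ acts on them by $-1$ and $1$, the first three claims follow.

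For the last two, note that
\[
\beta(\sigma_1^m) = I + \frac{1 - (-t)^m}{1+t} N,
\]
and that $(-i)^2 = (-\zeta)^4 = -1$.
\end{proof}

\begin{lemma}\label{lemma:integral}
The matrix $g = R\, \beta(\kappa)\, R$ belongs to $\Gamma_n$. Explicitly, if
\[
M = -(1+t)(r_2 \ell_2 + r_3 \ell_3) - r_2 \ell_3 - t\, r_3 \ell_2,
\]
then
\begin{equation}\label{equation:g}
g = I + (t-1)(t^2 - t + 1)\Big( (1+t) M + 2(NM + MN) - 4t N \Big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{equation:gram}, the matrix $M$ multiplies $r_2$ and $r_3$ by $1 + t + t^2$. It vanishes on $\ker \ell_2 \cap \ker \ell_3$, which is a complement to $\Span(r_2, r_3)$ over $\Q(t)$. The matrix $\beta(\kappa)$ is the identity on this complement, and by \eqref{equation:cube} it acts by $t^6$ on $\Span(r_2,r_3)$. Therefore
\[
\beta(\kappa) = I + \frac{t^6 - 1}{1 + t + t^2} M = I + (t-1)(t^2 - t + 1)(1+t) M.
\]
Using \eqref{equation:gram} again, $\ell_1 M r_1 = -t(1+t)$, so that $NMN = -t(1+t)N$. Thus
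\begin{align*}
(1+t) RMR &= (1+t) M + 2(NM + MN) + \frac{4}{1+t} NMN\\
&= (1+t) M + 2(NM + MN) - 4tN.
\end{align*}
This proves \eqref{equation:g}. In particular $g$ has entries in $\Lambda$, and $g(1) = I$. Its determinant is $\det \beta(\kappa) = t^{12}$, so $g \in \GL_n(\Lambda)$. By Lemma \ref{lemma:R}, it fixes $v$ and preserves $J$.
\end{proof}

\begin{definition}[The matrix $\gamma$]\label{definition:counterexample}
With $g$ as in \eqref{equation:g}, set
\[
\gamma = g \cdot \beta(\sigma_1^4 \kappa \sigma_1^{-4})^{-1} \in \Gamma_n.
\]
\end{definition}

The formulas involve only the first four coordinates. So the matrix $\gamma$ for $n = 5$ is the direct sum of the one for $n = 4$ with the $1 \times 1$ identity.

\begin{lemma}\label{lemma:values}
We have $\gamma(\zeta) = I$ and $\gamma(i) = \beta_i(c)$.
\end{lemma}
\begin{proof}
Lemma \ref{lemma:R} gives $g(\zeta) = \beta_\zeta(\sigma_1^4 \kappa \sigma_1^{-4})$ and $g(i) = \beta_i(\sigma_1^2 \kappa \sigma_1^{-2})$. The first equality shows that $\gamma(\zeta) = I$. Since $\beta_i(\sigma_1^4) = R(i)^2 = I$, the second shows that $\gamma(i) = \beta_i(\sigma_1^2 \kappa \sigma_1^{-2} \kappa^{-1})$.
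\end{proof}

\section{Proof of Theorem \ref{theorem:index}}\label{section:proof}
We first formulate the condition that every five-strand Burau matrix must satisfy, and then test $\gamma$ against it. Let
\[
\Gamma^\circ = \{A \in \Gamma_5 \mid A'(i) \in G_i \text{ and } A'(\zeta) \in G_\zeta\}.
\]
Using \eqref{equation:f}, define two homomorphisms
\[
\phi_i, \phi_\zeta: \Gamma^\circ \to \rho(B_5), \qquad \phi_z(A) = f_z(A'(z)).
\]

\begin{proposition}\label{proposition:criterion}
Every $A \in \beta(B_5)$ lies in $\Gamma^\circ$ and satisfies $\phi_i(A) = \phi_\zeta(A)$. The matrix $\gamma$ lies in $\Gamma^\circ$, but $\phi_i(\gamma^m) \ne \phi_\zeta(\gamma^m)$ for every $m \ne 0$.
\end{proposition}
\begin{proof}
If $A = \beta(b)$, then $\phi_i(A)$ and $\phi_\zeta(A)$ are both equal to $\rho(b)$. By Lemma \ref{lemma:values}, we have $\gamma \in \Gamma^\circ$ with $\phi_i(\gamma^m) = \rho(c)^m$ and $\phi_\zeta(\gamma^m) = I$. These differ for $m \ne 0$ by Lemma \ref{lemma:main}.
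\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:index}]
For $n = 5$, Proposition \ref{proposition:criterion} shows that no nonzero power of $\gamma$ lies in $\beta(B_5)$. If a nonzero power of the four-strand matrix $\gamma$ were in $\beta(B_4)$, then adding a trivial fifth strand would contradict this. In both cases the powers of $\gamma$ represent distinct cosets of $\beta(B_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:reduced}]
The first assertion follows from the isomorphism $\Gamma_n \cong \Gamma_n'$. By absolute irreducibility of $\beta'$, the center $Z$ of $\Gamma'_n$ consists of scalar matrices, and these have the form $\pm t^a I$. So $\beta'(\tau_n) = t^n I$ generates a subgroup of finite index in $Z$. Hence $\beta'(B_n)$ has finite index in $Z \cdot \beta'(B_n)$, and the latter group has infinite index in $\Gamma'_n$. The same follows for $\Gamma_n$.
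\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:profinite}]
For $z \in \{i, \zeta\}$, evaluation at $z$ maps $\Gamma_5'$ into $\mathcal U_z$. By Lemma \ref{lemma:arithmetic}, the group $\Gamma^\circ$ therefore has finite index in $\Gamma_5$. For an integer $k \ge 1$, let
\[
\Delta_k = \{A \in \Gamma^\circ \mid \phi_i(A) \equiv \phi_\zeta(A) \pmod k\}.
\]
This is the set on which two homomorphisms to the finite group $\GL_5(\Z[\zeta]/k)$ agree, so it is a subgroup of finite index. It contains $\beta(B_5)$ by Proposition \ref{proposition:criterion}.

Now $\gamma^m \in \Delta_k$ if and only if $\rho(c)^m \equiv I \pmod k$. Since $\rho(c)$ has infinite order, its order modulo $k$ tends to infinity with $k$. The index of $\Delta_k$ is at least this order.
\end{proof}

\begin{remark}[Six or more strands]\label{remark:six}
The argument needs two lattice parameters for which the orders of $-t$ have a common factor. For $n \ge 6$, the orders that appear in the table of \cite{dlugie} all belong to $\{3,4,5\}$. A quotient of $B_n$ in which two coprime powers of $\sigma_1$ are trivial is the trivial group, so no two of these lattices impose a joint condition of the above kind.
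\end{remark}

\section{Thin monodromy}\label{section:thin}
We finish by proving Theorem \ref{theorem:thin}. The idea is that the braids which are trivial at $t = \zeta$ are Zariski dense at $t = i$, and yet have infinite index there because they are killed by $\rho$.

Take $n = 5$, and let $S$ be the special unitary group of $h(i)$, regarded as an algebraic group over $\Q$. It is simply connected and absolutely almost simple, with real points $\SU(3,1)$. Determinants in $G_i$ are powers of $i$, so $G_i \cap S$ has finite index in $G_i$. By Lemma \ref{lemma:arithmetic} it is an arithmetic subgroup of $S$, and hence it is Zariski dense \cite{borel}.

\begin{lemma}\label{lemma:dense}
The group $\beta'_i(K_{-1} \cap K_\zeta) \cap S$ is Zariski dense in $S$.
\end{lemma}
\begin{proof}
We first claim that if a normal subgroup $L$ of $G_i$ contains a nonscalar element $x$, then $L \cap S$ is Zariski dense in $S$. Its closure is a normal subgroup of $S$, so it is either $S$ or finite and central. In the second case, the map $y \mapsto [x,y]$ sends the dense subgroup $G_i \cap S$ into a finite set. It is then constant on the connected group $S$, which forces $x$ to be scalar. This proves the claim.

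By \eqref{equation:cube} and the formula for $\beta(\kappa)$ in the proof of Lemma \ref{lemma:integral}, the braid $\kappa$ lies in $K_{-1}$. At $t = i$ it negates $r_2$ and fixes $w$, so $\beta_i'(\kappa)$ is not scalar.

Next, $\tau_4^2$ lies in $K_\zeta$. For generic $t$, the vector $w + (1 + t + t^2 + t^3) r_4$ is annihilated by $\ell_1, \ell_2, \ell_3$, and so is fixed by $B_4$. Since $\tau_4 w = t^4 w$, it follows that $\tau_4 r_4 = r_4 + (1-t) w$. At $t = i$ we get $\tau_4^2 r_4 = r_4 + 2(1-i) w$, so $\beta'_i(\tau_4^2)$ is not scalar either.

By the claim, $\beta'_i(K_{-1}) \cap S$ and $\beta'_i(K_\zeta) \cap S$ are both Zariski dense. Their commutator is then Zariski dense in $[S,S] = S$, and it is contained in $\beta'_i(K_{-1} \cap K_\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:thin}]
Suppose first that $d = 8$, and let $X$ be a curve of the family; it has genus $14$. The deck group decomposes its homology as
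\[
H_1(X;\Q) = V_{-1} \oplus V_i \oplus V_\zeta.
\]
By \cite[Theorem 5.5]{mcmullen}, the summand $V_z$ is isomorphic to $E \otimes \Q(z)$, with $B_5$ acting through $\beta'_z$. (By unitarity, dualizing replaces $z$ by $z^{-1}$, which does not change this rational representation.) The group $G_{-1}$ has finite index in $\Sp_4(\Z)$ by A'Campo \cite{acampo}. The groups $G_i$ and $G_\zeta$ are arithmetic by Lemma \ref{lemma:arithmetic}. This proves the second assertion.

Let $H \le G_{-1} \times G_i \times G_\zeta$ be the monodromy group. By Lemma \ref{lemma:dense}, its Zariski closure contains $1 \times S \times 1$. If $H$ were arithmetic, then $H \cap (1 \times S \times 1)$ would be an arithmetic subgroup of $S$, and so would have finite index in $G_i$. But any braid whose monodromy lies in $1 \times S \times 1$ belongs to $K_\zeta$, and is therefore killed by $\rho$. Thus $f_i$ would be trivial on a subgroup of finite index in $G_i$. This is impossible, because the image of $f_i$ is infinite. So $H$ is thin.

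If $8$ divides $d$, the map $(x,y) \mapsto (x, y^{d/8})$ induces a $B_5$-equivariant surjection onto $H_1(X;\Q)$, and hence a surjection of Zariski closures defined over $\Q$. Such a surjection carries arithmetic groups to arithmetic groups \cite{borel}. So the monodromy group for $d$ is thin as well.
\end{proof}

\begin{remark}[The obstruction is not a congruence]\label{remark:congruence}
By Lemma \ref{lemma:dense} and strong approximation \cite{weisfeiler, nori87}, the closure of $\beta'_i(K_\zeta) \cap S$ in $S(\widehat{\Z})$ is open. Hence it contains $\gamma'(i)^m$ for some $m \ge 1$. For every integer $k \ge 1$, there is therefore a braid $b \in B_5$ with
\[
\beta'_\zeta(b) = \gamma'(\zeta)^m \qquad \text{and} \qquad \beta'_i(b) \equiv \gamma'(i)^m \pmod k.
\]
So the values of $(\gamma')^m$ at $i$ and $\zeta$ satisfy every joint congruence condition that holds for the values of Burau matrices. By Proposition \ref{proposition:criterion}, they are nevertheless not the values of any single braid.
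\end{remark}

\end{document}
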